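\documentclass[leqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.175in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}
\newtheorem{observation}[equation]{Observation}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\newcommand{\et}{\textup{\'et}}
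\newcommand{\awn}{\mathrm{awn}}
\newcommand{\UH}{\mathrm{UH}}
\newcommand{\Hompin}{\Hom_k^{\mathrm{pin}}}
\newcommand{\Schft}{\mathbf{Sch}^{\mathrm{ft}}_k}
\newcommand{\RToppin}{\mathbf{RTop}^{\mathrm{pin}}_k}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Operf}{\mathcal{O}^{\mathrm{perf}}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Hone}{\mathrm{H}^1_{\et}}
\newcommand{\ph}{\varphi}

\title{A short proof of \'etale reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an infinite finitely generated field. Extending work of Voevodsky, Carlson, Haine, and Wolf proved Grothendieck's conjecture that finite type $k$-schemes and their morphisms can be recovered, up to universal homeomorphism, from \'etale topoi. We give a short proof of this theorem. Taking norms along a Noether normalization moves the Kummer theory to open subsets of affine space, which makes the Mordell--Weil theorem unnecessary. Constructing the graph of a morphism directly makes h-descent and alterations unnecessary. The same proof applies to sub-$p$-adic fields, where the known argument rests on Mochizuki's Hom-theorem.
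\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field. In his 1983 letter to Faltings \cite{Gro}, Grothendieck predicted that if $k$ is finitely generated over $\QQ$, then a finite type $k$-scheme $X$ is determined by its \'etale topos $X_{\et}$, viewed over $\Spec(k)_{\et}$. Two adjustments make this precise. The \'etale topos does not see universal homeomorphisms, so one inverts the class $\UH$ of these in the category $\Schft$ of finite type $k$-schemes. One also allows only \emph{pinned} geometric morphisms, those that take closed points to closed points. Denote the resulting $(2,1)$-category of topoi over $\Spec(k)_{\et}$ by $\RToppin$. Following \cite{CHW}, we say that $k$ \emph{satisfies \'etale reconstruction} if the functor
\[
(-)_{\et}\colon \Schft[\UH^{-1}]\longrightarrow \RToppin
\]
is fully faithful. This note gives a short proof of the following theorem.

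\begin{theorem}[{Carlson--Haine--Wolf \cite[Theorem 0.1]{CHW}}]\label{thm:fg}
Every infinite field that is finitely generated over its prime field satisfies \'etale reconstruction.
\end{theorem}

We deduce it from a more general statement, in which $X^{\awn}$ denotes the absolute weak normalization of $X$. This is the seminormalization in characteristic $0$ and the perfection in positive characteristic.

\begin{theorem}\label{thm:main}
Suppose that a field $k$, of exponential characteristic $p$, has the following two properties.
\begin{itemize}
\item[(K)] If $L$ is a finite separable extension of $k$ and $c\in L^\times$ is an $n$-th power in $L$ for every $n$ prime to $p$, then $c=1$.
\item[(V)] There is a nontrivial discrete valuation on $k$.
\end{itemize}
Then $k$ satisfies \'etale reconstruction. Moreover, for $X,Y\in\Schft$, passing to \'etale topoi identifies the set $\Hom_k(X^{\awn},Y)$ with the groupoid $\Hompin(X^{\awn}_{\et},Y_{\et})$ of pinned morphisms over $k$.
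\end{theorem}

Here is the idea. A pinned morphism $\ph\colon X_{\et}\to Y_{\et}$ induces a map of sets $X(\kbar)\to Y(\kbar)$, and the main task is to see that this map is algebraic. We aim for something apparently weaker: if $X$ is affine and $Y=\Aff^1$, then the function $\ph\colon X(\kbar)\to\kbar$ is \emph{integral} over $\Ocal(X)$. This suffices, because integrality of the functions $1/(\ph-a)$, where they are defined, forces the graph of $\ph$ to be closed. To prove integrality, choose a Noether normalization $\pi\colon X\to\Aff^d$ and form the polynomials
\[
P_w(T)=\prod_{\pi(x)=w}\bigl(T-\ph(x)\bigr),
\]
with points counted with multiplicity. For $a\in k$, the function $w\mapsto P_w(a)$ is the norm of $a-\ph$. Kummer theory on an open subset of $\Aff^d$, where the Picard group is zero, shows that it is regular up to a $p$-power root. Lagrange interpolation in $a$ then gives the same for the coefficients of $P_w$.

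\subsection*{Earlier work}

Voevodsky \cite{Voe} proved reconstruction for normal $X$ over finitely generated fields of characteristic $0$. He applies Kummer theory on $X$ itself. This requires finite generation of $\Pic(X)$, hence the Mordell--Weil--N\'eron theorem, as well as finite generation of units modulo constants. Carlson, Haine, and Wolf \cite{CHW} extend his argument to all characteristics. They reach general $X$ by proving h-descent for morphisms and for \'etale topoi and then using alterations; they note that normalization can replace alterations for Theorem~\ref{thm:fg}. Berens \cite{Ber} independently adapted Voevodsky's method to positive characteristic, again using Mordell--Weil. Carlson and Stix \cite{CS} treat sub-$p$-adic fields by combining the reductions of \cite{CHW} with Mochizuki's Hom-theorem \cite{Moc99}.

The proof below uses no finiteness theorem for Picard groups, no h-descent, no alterations, and no anabelian theorem. It also does not need the result of \cite[Appendix A]{CHW} that $\ph^*$ preserves quasicompact separated \'etale schemes. Theorem~\ref{thm:main} is \cite[Theorem 0.3]{CHW} with the hypothesis on Picard groups deleted, since their hypothesis on tori gives (K) by Weil restriction. It also contains \cite[Theorem A]{CS}; see Corollary~\ref{cor:subpadic}.

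Several ideas come from these papers, though we prove everything that we take from them. The map on points and its use for injectivity and rigidity are in \cite{Voe} and \cite[\S\S2--3]{CHW}. Recovering $\ph$ from the maps on points of its \'etale localizations is the idea of \cite[Proposition 2.3]{Voe}. Pulling back the Kummer class of $\Gm$ is also due to Voevodsky, and Proposition~\ref{prop:affine} is his valuation argument \cite[Proposition 3.4]{Voe}, \cite[\S6]{CHW} in the special case of affine space. In characteristic $0$, condition (K) is Mochizuki's toral Kummer-faithfulness \cite[Definition 1.5]{Moc15}. The new steps are the reduction to integrality and the proof of integrality by norms. The latter is modeled on the classical use of symmetric functions to show that meromorphic functions on a compact Riemann surface are algebraic.

\subsection*{Linear overview}

Section~\ref{sec:points} constructs the map on points and proves injectivity over any field. Section~\ref{sec:reduction} reduces \'etale reconstruction to integrality. Section~\ref{sec:kummer} isolates the information that Kummer theory gives about a pinned morphism and shows that it is preserved by norms. In \S\ref{sec:proof} we prove integrality under (K) and (V) and deduce the theorems above.

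\subsection*{Notational conventions}

Fix a field $k$ of exponential characteristic $p$ and an algebraic closure $\kbar$, and put $G=\Aut(\kbar/k)$.
\begin{enumerate}
\item Schemes are of finite type over $k$, apart from $X^{\awn}$ and base changes to subfields of $\kbar$. Morphisms and products are over $k$.
\item The letter $n$ denotes a positive integer prime to $p$.
\item The letter $E$ denotes a perfect field with $k\subset E\subset\kbar$. Since $X(E)=X(\kbar)^{\Gal(\kbar/E)}$, a $G$-equivariant map $X(\kbar)\to Y(\kbar)$ sends $X(E)$ to $Y(E)$.
\item For $x\in X(\kbar)$, we write $k_x$ for the smallest $E$ with $x\in X(E)$. It is the perfect closure of a finite separable extension of $k$.
\end{enumerate}

\section{Pinned morphisms and points}\label{sec:points}

In this section $k$ is arbitrary. We recall some standard facts, attach to each pinned morphism a map on $\kbar$-points, and deduce the injectivity part of reconstruction.

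\subsection{Recollections on topoi and points}

A geometric morphism $\ph\colon X_{\et}\to Y_{\et}$ \emph{over $k$} comes with an isomorphism between the two resulting morphisms $X_{\et}\to\Spec(k)_{\et}$. An isomorphism between two such morphisms is \emph{over $k$} if it respects these data. Restricting $\ph^*$ to subobjects of the terminal object gives a continuous map $|\ph|\colon|X|\to|Y|$. By a \emph{pinned morphism} we always mean a geometric morphism over $k$ for which $|\ph|$ preserves closed points.

\begin{recollection}[topoi]\label{rec:topoi}
Let $\Tcal$ be a topos.
\begin{enumerate}
\item A universal homeomorphism induces an equivalence of \'etale topoi \cite[Tag 03SI]{Stacks}.
\item If $V\to Y$ is \'etale, then $V_{\et}=(Y_{\et})_{/V}$. Geometric morphisms $\Tcal\to V_{\et}$ are therefore equivalent, naturally in $\Tcal$, to pairs $(\psi,s)$ with $\psi\colon\Tcal\to Y_{\et}$ and $s$ a global section of $\psi^*V$ \cite[IV, 5.12]{SGA4}.
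\item If $Z\subset Y$ is a closed subscheme, then geometric morphisms $\Tcal\to Z_{\et}$ are equivalent to geometric morphisms $\psi\colon\Tcal\to Y_{\et}$ with $\psi^*(Y\smallsetminus Z)=\varnothing$ \cite[IV, \S9 and VIII, \S6]{SGA4}.
\end{enumerate}
\end{recollection}

\begin{recollection}[$\kbar$-points]\label{rec:points}
We freely use the following consequences of the Nullstellensatz.
\begin{enumerate}
\item A reduced locally closed subscheme is determined by its $\kbar$-points. A morphism with reduced source is determined by its effect on $\kbar$-points.
\item Equality of sections of an \'etale sheaf, and invertibility of a map of \'etale sheaves, can be tested on stalks at $\kbar$-points.
\item The fibers of $X(\kbar)\to|X|$ over closed points are the $G$-orbits. Give $X(\kbar)$ the Zariski topology of $X_{\kbar}$. Since $X_{\kbar}\to X$ is closed, every $G$-stable closed subset of $X(\kbar)$ is $Z(\kbar)$ for a reduced closed subscheme $Z\subset X$.
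\item A finite morphism that is bijective on $\kbar$-points is a universal homeomorphism, because both it and its diagonal are surjective.
\end{enumerate}
\end{recollection}

\subsection{The map on points}

\begin{lemma}\label{lem:points}
The functor $Y(E)\to\Hompin(\Spec(E)_{\et},Y_{\et})$ is an equivalence. In other words, for each pinned $\psi\colon\Spec(E)_{\et}\to Y_{\et}$ there is exactly one pair consisting of a point $y\in Y(E)$ and an isomorphism $\psi^*\cong y^*$ over $k$.
\end{lemma}

\begin{proof}
Both sides are disjoint unions indexed by the closed points of $Y$. By \ref{rec:topoi}(3), we may thus assume that $Y=\Spec(L)$ for a finite extension $L$ of $k$. Replacing $L$ by its maximal separable subextension changes neither side, by the perfectness of $E$ and \ref{rec:topoi}(1). Now $Y$ is \'etale over $k$, and \ref{rec:topoi}(2) identifies the right-hand side with the set of sections of $Y_E\to\Spec(E)$, which is $Y(E)$.
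\end{proof}

\begin{construction}\label{con:points}
Let $\ph\colon X_{\et}\to Y_{\et}$ be pinned and let $x\in X(E)$. Applying Lemma~\ref{lem:points} to $\ph\circ x$ gives a point $\ph(x)\in Y(E)$ and an isomorphism over $k$
\[
\theta_x\colon x^*\ph^*\xrightarrow{\ \sim\ }\ph(x)^*.
\]
By uniqueness, $x\mapsto\ph(x)$ commutes with all $k$-embeddings $E\to E'$. So these maps are restrictions of a single $G$-equivariant map $X(\kbar)\to Y(\kbar)$, which lies over $|\ph|$. Again by uniqueness, this map depends only on the isomorphism class of $\ph$, is compatible with composition, and is the usual map when $\ph$ comes from a morphism of schemes.
\end{construction}

\begin{construction}[\'etale localization]\label{con:local}
Let $\ph\colon X_{\et}\to Y_{\et}$ be pinned, let $U\to X$ and $V\to Y$ be \'etale, and let $s\in(\ph^*V)(U)$. By \ref{rec:topoi}(2), the pair $(\ph|_U,s)$ defines a geometric morphism
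\[
\ph_s\colon U_{\et}\to V_{\et}
\]
lying over $\ph$. It is pinned, since every point of $V$ above a closed point of $Y$ is closed.

Let $u\in U(\kbar)$ lie over $x\in X(\kbar)$, and write $s_u\in x^*\ph^*V$ for the germ of $s$ at $u$. The composite $\ph_s\circ u$ corresponds to the pair $(\ph\circ x,s_u)$, which $\theta_x$ identifies with $(\ph(x),\theta_x(s_u))$. Viewing the stalk $\ph(x)^*V$ as the fiber of $V(\kbar)\to Y(\kbar)$ over $\ph(x)$, we obtain
\begin{equation}\label{eq:germ}
\ph_s(u)=\theta_x(s_u).
\end{equation}
\end{construction}

\begin{example}\label{ex:local}
If $U\subset X$ and $V\subset Y$ are open and $|\ph|(U)\subset V$, Construction~\ref{con:local} restricts $\ph$ to a pinned morphism $U_{\et}\to V_{\et}$.

If $L\subset\kbar$ is finite separable over $k$, take for $s$ the isomorphism $X_L\cong\ph^*(Y_L)$ given by the structure of $\ph$ over $k$. By \ref{rec:topoi}(2) for $\Spec(L)\to\Spec(k)$, the result is a pinned morphism $(X_L)_{\et}\to(Y_L)_{\et}$ over $L$. As it lies over $\ph$, its map on $\kbar$-points over $L$ is the original map $X(\kbar)\to Y(\kbar)$.
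\end{example}

\subsection{Proof of injectivity}

\begin{proposition}\label{prop:faithful}
For all $X,Y\in\Schft$, the groupoid $\Hompin(X_{\et},Y_{\et})$ is equivalent to a set, and the map to it from the set of morphisms $X\to Y$ in $\Schft[\UH^{-1}]$ is injective.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:points}, an automorphism over $k$ of a pinned morphism is the identity on the stalk at each $\kbar$-point, so it is the identity.

Universal homeomorphisms are stable under composition and base change. Hence every morphism $X\to Y$ in the localization has the form $f\sigma^{-1}$, with $\sigma\colon X'\to X$ in $\UH$ and $f\colon X'\to Y$. Passing to a reduced fiber product, we can write any two such morphisms as $f_1\sigma^{-1}$ and $f_2\sigma^{-1}$ with $X'$ reduced. If they induce isomorphic pinned morphisms, then $f_1$ and $f_2$ agree on $\kbar$-points by Construction~\ref{con:points}. Thus $f_1=f_2$.
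\end{proof}

\section{Reduction to integrality}\label{sec:reduction}

The aim of this section is to deduce \'etale reconstruction from the following condition. We first show that the graph of a pinned morphism is a scheme, and then that this scheme recovers the morphism of topoi.

\begin{definition}\label{def:integral}
The field $k$ has the \emph{integrality property} if for every affine $X\in\Schft$ and every pinned $\ph\colon X_{\et}\to\Aff^1_{\et}$, there is a monic polynomial $P\in\Ocal(X)[T]$ with $P(x,\ph(x))=0$ for all $x\in X(\kbar)$.
\end{definition}

\begin{proposition}\label{prop:graph}
Assume that all finite separable extensions of $k$ have the integrality property, and let $\ph\colon X_{\et}\to Y_{\et}$ be pinned. Then the graph
\[
S=\{(x,\ph(x))\mid x\in X(\kbar)\}
\]
is the set of $\kbar$-points of a reduced locally closed subscheme $\Gamma\subset X\times Y$, and $\Gamma\to X$ is a universal homeomorphism.
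\end{proposition}

\begin{proof}
Cover $X$ by affine opens $X_i$, each mapped by $|\ph|$ into an affine open $Y_i\subset Y$. Subschemes $\Gamma_i\subset X_i\times Y_i\subset X_i\times Y$ as in the statement agree over $X_i\cap X_j$ by \ref{rec:points}(1), so they glue. We may therefore assume that $X$ and $Y$ are affine.

We claim that $S$ is closed in $(X\times Y)(\kbar)$. Let $(x,y)$ be a point with $y\ne\ph(x)$. By Example~\ref{ex:local}, we may replace $k$ by a finite separable extension without changing $S$, and so assume that $G$ fixes $y$. Then $y$ and $\ph(x)$ lie over different closed points of $Y$, so there is a $b\in\Ocal(Y)$ with $b(y)=0$ and $b(\ph(x))\neq0$. Choose an affine neighborhood $U$ of $x$ that $|\ph|$ maps into $D(b)\subset Y$, and apply the integrality property to
\[
U_{\et}\longrightarrow D(b)_{\et}\xrightarrow{\ 1/b\ }\Aff^1_{\et}.
\]
Clearing denominators gives $a_1,\dots,a_m\in\Ocal(U)$ such that the regular function
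\[
1+a_1b+\dots+a_mb^m
\]
on $U\times Y$ vanishes on $S\cap(U\times Y)(\kbar)$. Its value at $(x,y)$ is $1$. So $(x,y)$ is not in the closure of $S$, which proves the claim.

As $S$ is also $G$-stable, $S=\Gamma(\kbar)$ for a reduced closed subscheme $\Gamma\subset X\times Y$. For each $b\in\Ocal(Y)$, the integrality property for $b\circ\ph$ says that the image of $b$ in $\Ocal(\Gamma)$ is integral over $\Ocal(X)$. Hence $\Gamma\to X$ is finite. It is bijective on $\kbar$-points, so it is a universal homeomorphism.
\end{proof}

\begin{theorem}[reduction to integrality]\label{thm:reduction}
If all finite separable extensions of $k$ have the integrality property, then $k$ satisfies \'etale reconstruction.
\end{theorem}

\begin{proof}
Let $\ph\colon X_{\et}\to Y_{\et}$ be pinned, and let $\sigma\colon\Gamma\to X$ and $f\colon\Gamma\to Y$ be the projections from its graph. By Proposition~\ref{prop:faithful}, it remains to show that $\ph\circ\sigma\cong f$ over $k$. Replacing $(X,\ph)$ by $(\Gamma,\ph\circ\sigma)$, we have a morphism $f\colon X\to Y$ that agrees with $\ph$ on $\kbar$-points. For each $x\in X(\kbar)$ we thus have an isomorphism $\theta_x\colon x^*\ph^*\cong x^*f^*$ over $k$. It suffices to construct a natural transformation $\gamma\colon\ph^*\to f^*$ with stalks $\theta_x$, since being invertible and being over $k$ can both be checked on stalks.

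Let $U$ and $V$ be affine schemes \'etale over $X$ and $Y$, respectively, and let $s\in(\ph^*V)(U)$. Proposition~\ref{prop:graph}, applied to $\ph_s$, gives a universal homeomorphism $U'\to U$ with $U'$ reduced, and a morphism $g\colon U'\to V$ that agrees with $\ph_s$ on $U'(\kbar)=U(\kbar)$. The composites $U'\to V\to Y$ and $U'\to X\to Y$ agree on $\kbar$-points, so they are equal. Thus $g$ is a section over $U'$ of the \'etale $U$-scheme $U\times_YV$. By \ref{rec:topoi}(1), it comes from a unique section $\gamma_V(s)\in(f^*V)(U)$. By \eqref{eq:germ},
\[
\gamma_V(s)_u=\theta_x(s_u)\qquad\text{for all }u\in U(\kbar)\text{ over }x\in X(\kbar).
\]
Sections are determined by their germs, so this formula shows that $s\mapsto\gamma_V(s)$ is natural in $U$ and in $V$. We obtain maps of sheaves $\gamma_V\colon\ph^*V\to f^*V$, natural in $V$, with stalks $\theta_x$. Every sheaf on $Y$ is canonically the colimit of the affine \'etale $V$ mapping to it, and $\ph^*$, $f^*$, and $x^*$ preserve colimits. Hence the $\gamma_V$ extend to the required $\gamma$.
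\end{proof}

\section{Kummer functions}\label{sec:kummer}

To prove integrality, we want to multiply together the values of a pinned morphism along the fibers of a finite map. It is not clear that the result comes from a morphism of topoi. In this section we introduce a class of functions that contains the pinned morphisms to $\Gm$ and is stable under this operation. The field $k$ is still arbitrary.

\begin{recollection}\label{rec:kummer}
The Kummer sequence gives an exact sequence
\[
0\to\Ocal(X)^\times/n\to\Hone(X;\mu_n)\to\Pic(X).
\]
We write $[g]$ for the class of a unit $g$. If $\Pic(X)=0$, every class has this form.

Let $\pi\colon X\to W$ be finite locally free. Then $\pi_*$ is exact on abelian \'etale sheaves, and the norm $\pi_*\Gm\to\Gm$ maps the direct image of the Kummer sequence of $X$ to the Kummer sequence of $W$. This gives a homomorphism
\[
\Nm\colon\Hone(X;\mu_n)=\Hone(W;\pi_*\mu_n)\to\Hone(W;\mu_n)
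\]
that commutes with base change in $W$ and satisfies $\Nm[g]=[\Nm g]$.
\end{recollection}

\begin{definition}
A $G$-equivariant function $h\colon X(\kbar)\to\kbar^\times$ is a \emph{Kummer function} if for each $n$ there is a class $\xi_n\in\Hone(X;\mu_n)$ such that
\[
x^*\xi_n=[h(x)]\quad\text{in }\Hone(\Spec(E);\mu_n)=E^\times/n
\]
for all $E$ and all $x\in X(E)$.
\end{definition}

\begin{lemma}\label{lem:pinnedkummer}
If $\ph\colon X_{\et}\to(\Gm)_{\et}$ is pinned, then $x\mapsto\ph(x)$ is a Kummer function.
\end{lemma}

\begin{proof}
The sheaf $\mu_n$ is pulled back from $\Spec(k)_{\et}$. So geometric morphisms over $k$ act on $\Hone(-;\mu_n)$ by pulling back torsors, and morphisms that are isomorphic over $k$ act in the same way. Let $t$ be the coordinate of $\Gm$ and put $\xi_n=\ph^*[t]$. For $x\in X(E)$, the isomorphism $\theta_x$ gives $x^*\xi_n=\ph(x)^*[t]=[\ph(x)]$.
\end{proof}

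\begin{lemma}[norms]\label{lem:norm}
Let $\pi\colon X\to W$ be finite locally free. For $x\in X(\kbar)$, let $m_x\geq1$ be the length at $x$ of the geometric fiber of $\pi$. If $h$ is a Kummer function on $X$, then
\[
(\Nm h)(w)=\prod_{\pi(x)=w}h(x)^{m_x}
\]
is a Kummer function on $W$.
\end{lemma}

\begin{proof}
The function $\Nm h$ is $G$-equivariant. Given a class $\xi_n$ for $h$, we show that $\Nm\xi_n$ is a class for $\Nm h$. Let $w\in W(E)$. The fiber $X_w$ is finite over $E$, so its Picard group vanishes and $\xi_n|_{X_w}=[g]$ for a unit $g$ on $X_w$. Therefore
\[
w^*\Nm\xi_n=[\Nm_{X_w/E}(g)]=\Bigl[\prod_{\pi(x)=w}g(x)^{m_x}\Bigr].
\]
We must check that $\prod_x(h(x)/g(x))^{m_x}$ is an $n$-th power in $E$. Group the factors into $\Gal(\kbar/E)$-orbits. If $E'\supset E$ is the field of definition of $x$, then $h(x)/g(x)=c^n$ for some $c\in E'$, by the choice of $\xi_n$. So the orbit of $x$ contributes the $n$-th power $\Nm_{E'/E}(c)^{nm_x}$.
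\end{proof}

\section{Reconstruction for discretely valued fields}\label{sec:proof}

We now prove the results of the introduction. In \S\ref{subsec:affine} we determine the Kummer functions on open subsets of affine space, and in \S\ref{subsec:integral} we deduce the integrality property. In these two subsections, \emph{$k$ satisfies \textup{(K)} and \textup{(V)}}. In particular, $k$ is infinite.

\subsection{Kummer functions on affine space}\label{subsec:affine}

\begin{observation}\label{obs:perfect}
If $c\in k_x^\times$ is an $n$-th power in $k_x$ for every $n$, then $c=1$. Indeed, $k_x$ is purely inseparable over a finite separable extension $L$ of $k$, so $c^q\in L$ for some power $q$ of $p$. An $n$-th root of $c^q$ in $k_x$ is separable over $L$, hence lies in $L$. By (K) we get $c^q=1$, so $c=1$.
\end{observation}

\begin{notation}
For $U\subset\Aff^d$ open, let $\Operf(U)$ be the $k$-algebra of functions $g\colon U(\kbar)\to\kbar$ such that $g^q\in\Ocal(U)$ for some power $q$ of $p$. Such functions are $G$-equivariant. In characteristic $0$, we have $\Operf(U)=\Ocal(U)$.
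\end{notation}

\begin{proposition}\label{prop:affine}
Every Kummer function $h$ on a nonempty open $U\subset\Aff^d$ belongs to $\Operf(U)$.
\end{proposition}

\begin{proof}
Choose $o\in U(k)$, and put
\[
\Lambda=\ZZ[1/p],\qquad M=\{g\in\Operf(U)^\times\mid g(o)=1\}.
\]
Unique factorization of polynomials shows that $\Pic(U)=0$ and that $M$ is a free $\Lambda$-module of finite rank $r$. A basis is given by the equations of the irreducible hypersurfaces in $\Aff^d\smallsetminus U$, scaled to have value $1$ at $o$. As $\Pic(U)=0$, there are units $u_n\in\Ocal(U)^\times$ with
\begin{equation}\label{eq:congruence}
h(x)/u_n(x)\in(k_x^\times)^n\qquad\text{for all }x\in U(\kbar).
\end{equation}
The constant $h(o)\in k_o$ lies in $\Operf(U)$, and $k_o\subset k_x$ for all $x$. So we may replace $h$ by $h/h(o)$ and $u_n$ by $u_n/u_n(o)$. Then \eqref{eq:congruence} still holds, and $u_n\in M$.

Extend the discrete valuation of $k$ to a valuation $v\colon\kbar^\times\to\QQ$. An element $g\neq1$ of $M$ is nonconstant, so it takes all but finitely many values in $\kbar$. In particular, $v(g(x))\neq0$ for some $x$. The linear forms $g\mapsto v(g(x))$ therefore span the dual of $M\otimes\QQ$, and we choose points $x_1,\dots,x_r$ whose forms are a basis. After multiplying $v$ by a positive integer, we may assume that $v(k_{x_i}^\times)\subset\Lambda$ for all $i$. For any $G$-equivariant $g\colon U(\kbar)\to\kbar^\times$, put
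\[
\lambda(g)=\bigl(v(g(x_1)),\dots,v(g(x_r))\bigr)\in\Lambda^r.
\]
Then $\lambda$ embeds $M$ in $\Lambda^r$ as a submodule of rank $r$, so $e\Lambda^r\subset\lambda(M)$ for some positive integer $e$ prime to $p$. By \eqref{eq:congruence},
\[
\lambda(h)-\lambda(u_{en})\in en\Lambda^r\subset n\lambda(M)\qquad\text{for all }n.
\]
The case $n=1$ gives a $g\in M$ with $\lambda(g)=\lambda(h)$. Since $\lambda$ is injective on $M$, the general case then says that $g/u_{en}$ is an $n$-th power in $M$. Using \eqref{eq:congruence} again, we see that $h(x)/g(x)\in(k_x^\times)^n$ for all $x$ and all $n$. Observation~\ref{obs:perfect} gives $h=g$.
\end{proof}

\subsection{Proof of integrality}\label{subsec:integral}

\begin{proposition}\label{prop:integral}
The field $k$ has the integrality property.
\end{proposition}

\begin{proof}
Let $X$ be affine and let $\ph\colon X_{\et}\to\Aff^1_{\et}$ be pinned. Monic polynomials lift from closed subschemes of $X$, and a product of monic polynomials annihilates $\ph$ wherever one of the factors does. By noetherian induction, it is therefore enough to assume that $X$ is integral and to find a monic polynomial over $\Ocal(X)$ that annihilates $\ph$ on some nonempty open subset.

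Choose a finite surjection $\pi\colon X\to\Aff^d$. The coherent sheaf $\pi_*\Ocal_X$ is torsion-free, hence free at all points of codimension at most $1$. So $\pi$ is finite locally free, of some degree $m\geq1$, over a nonempty open $W\subset\Aff^d$ whose complement has codimension at least $2$. In particular, $\Ocal(W)=\Ocal(\Aff^d)$. For $w\in W(\kbar)$, define a monic polynomial of degree $m$ by
\[
P_w(T)=\prod_{\pi(x)=w}\bigl(T-\ph(x)\bigr)^{m_x}=\sum_{j=0}^mc_j(w)T^j.
\]

For $a\in k$, the set $W_a=W\smallsetminus\pi(|\ph|^{-1}(a))$ is open, and its $\kbar$-points are the $w$ with $P_w(a)\neq0$. On $\pi^{-1}(W_a)$, the morphism $\ph$ factors through $\Aff^1\smallsetminus\{a\}$, which $t\mapsto a-t$ identifies with $\Gm$. By Lemma~\ref{lem:pinnedkummer}, $a-\ph$ is a Kummer function on $\pi^{-1}(W_a)$. Its norm is $w\mapsto P_w(a)$. Lemma~\ref{lem:norm} and Proposition~\ref{prop:affine} now show that
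\[
\bigl(w\mapsto P_w(a)\bigr)\in\Operf(W_a).
\]

Given $w_0\in W(\kbar)$, choose distinct $a_0,\dots,a_m\in k$ that are not roots of $P_{w_0}$. By Lagrange interpolation, each $c_j$ is a $k$-linear combination of the functions $w\mapsto P_w(a_i)$. Hence $c_j$ lies in $\Operf$ on the neighborhood $W_{a_0}\cap\dots\cap W_{a_m}$ of $w_0$. Finitely many such neighborhoods cover $W$, so there is a power $q$ of $p$ with $c_j^q\in\Ocal(W)=\Ocal(\Aff^d)$ for all $j$. The monic polynomial
\[
P=\sum_{j=0}^m\pi^*(c_j^q)\,T^{jq}\in\Ocal(X)[T]
\]
satisfies $P(x,\ph(x))=P_{\pi(x)}(\ph(x))^q=0$ for every $\kbar$-point $x$ of $\pi^{-1}(W)$.
\end{proof}

\subsection{Proof of the reconstruction theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (K) and (V) pass to finite separable extensions. So $k$ satisfies \'etale reconstruction by Proposition~\ref{prop:integral} and Theorem~\ref{thm:reduction}.

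For the last assertion, recall that $X^{\awn}$ is reduced and that $X^{\awn}\to X$ is initial among universal homeomorphisms to $X$ \cite[Tags 0EUQ and 0EUS]{Stacks}. Thus $X^{\awn}$ is Jacobson and its closed points have residue fields algebraic over $k$. In particular, every $k$-morphism $X^{\awn}\to Y$ is pinned. Any pinned morphism $X^{\awn}_{\et}\simeq X_{\et}\to Y_{\et}$ comes from a fraction $f\sigma^{-1}$, and $X^{\awn}\to X$ factors through $\sigma$. This gives surjectivity. If two morphisms $X^{\awn}\to Y$ induce isomorphic pinned morphisms, they agree on $\kbar$-points by Lemma~\ref{lem:points}. Their equalizer is then a locally closed subscheme containing all closed points, so it is $X^{\awn}$.
\end{proof}

It remains to check (K) and (V) in examples. This is a standard specialization argument; compare \cite[Remark 1.5.4]{Moc15}.

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
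An infinite finitely generated field $k$ is finite over $\QQ$ or over a rational function field $F(t)$, so it satisfies (V). For (K), let $L$ be finite over $k$ and let $c\in L\smallsetminus\{0,1\}$. Choose a normal finitely generated $\ZZ$-algebra $R$ with fraction field $L$ in which $c$ and $c-1$ are units, and a maximal ideal $\mathfrak m\subset R$. The field $R/\mathfrak m$ is finite, and $n=\#(R/\mathfrak m)^\times$ is prime to $p$. If $c=b^n$ with $b\in L$, then $b\in R^\times$ by normality, so $c\equiv1\pmod{\mathfrak m}$. This is impossible, as $c-1$ is a unit. Theorem~\ref{thm:main} therefore applies.
\end{proof}

\begin{corollary}[{Carlson--Stix \cite[Theorem A]{CS}}]\label{cor:subpadic}
Let $\ell$ be a prime. Every subfield $k$ of a finitely generated extension of $\QQ_\ell$ satisfies \'etale reconstruction.
\end{corollary}

\begin{proof}
The $\ell$-adic valuation extends to a discrete valuation on any finitely generated extension of $\QQ_\ell$. Its restriction to $k$ is nonzero on $\ell$, which gives (V). For (K), it suffices to consider a finitely generated extension $L$ of $\QQ_\ell$ and an element $c\in L\smallsetminus\{0,1\}$. Choose $R$ and $\mathfrak m$ as in the previous proof, with $\QQ_\ell$ in place of $\ZZ$. Then $F=R/\mathfrak m$ is finite over $\QQ_\ell$. If $c$ were an $n$-th power for all $n$, the same would hold for its image in $F^\times\cong\ZZ\times\Ocal_F^\times$. As $\Ocal_F^\times$ is profinite, this image would be $1$, contradicting $c-1\in R^\times$.
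\end{proof}

\end{document}
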